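\documentclass[notitlepage,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cW{\mathcal W}
\def\cE{\mathcal E}
\def\Ps{\mathcal P_{\!s}}
\def\Db{\mathbb D}
\def\Lb{\mathbb L}
\def\St{\mathbb S}
\def\me{\mathbf e}
\def\sd{\mathsf d}
\def\sB{\mathsf B}
\def\Beta{\mathrm B}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\ev{\operatorname{ev}}
\def\Hk{H^{k;b}_{\cL,\me}}
\def\Hs{\cH^s_{\cL}}
\def\intr{\int_{\R}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Fractional powers of accretive operators\\ as traces of curves: the optimal constants}
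\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.}
Musina and Nazarov represented the non-integer powers $\cL^s$ of a positive self-adjoint operator as traces of a higher order energy on even curves. We remove the self-adjointness. For maximal accretive operators with numerical range in a sector of any half-angle $\omega\le\pi/2$, for any $s>0$ and any integer order $k>s$, we find the optimal two-sided bounds for the energy of the extension and for the minimal energy. For $\omega=0$ they reduce to the identities of Musina and Nazarov, and we show that these identities characterize self-adjointness. We also obtain the optimal trace constants for the energy defined by a sectorial form.}

\medskip
\noindent
{\footnotesize {\bf Keywords:} Higher order extension problem; Accretive operators; Sharp trace inequalities.}

\noindent
{\footnotesize {\bf 2020 Mathematics Subject Classification:} 47B44; 47A60; 34G10; 35R11.}

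\section{Introduction}

Since the work of Caffarelli and Silvestre \cite{CS} on $(-\Delta)^s$, $0<s<1$, and its abstract version by Stinga and Torrea \cite{ST}, the extension technique has had two sides. One is differential: a fractional power is a Dirichlet-to-Neumann map. The other is variational: the fractional norm is the trace of a weighted energy, with an exact constant. For $s>1$ both sides were developed in \cite{Y,Case,CM} for the Laplacian, and by Musina and Nazarov \cite{MN} for an arbitrary positive self-adjoint operator.

The differential side is known not to need self-adjointness. We refer to \cite{GMS,MS} for $s<1$, and to Biswas and Stinga \cite{BS} for all non-integer $s$. The variational side was studied by Arendt, ter Elst and Warma \cite{AEW} for sectorial forms and $0<s<1$. They identify the trace space and obtain isomorphisms in place of isometries, without optimal constants. In this paper we extend the whole of \cite[Theorem 1.1]{MN} to maximal accretive operators, with the optimal constants for every order and every angle of the numerical range.

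Let $\cH$ be a separable complex Hilbert space (a real one is to be complexified). Given $\omega\in[0,\frac\pi2]$ we put
$$
\Sigma_\omega=\{z\ne0:\ |\arg z|\le\omega\}\cup\{0\},\qquad \gamma=\frac{2\omega}{\pi}\in[0,1].
$$
We write $\cL\in\cA_\omega$ if $\cL:\mathcal D(\cL)\subseteq\cH\to\cH$ is maximal accretive, has a bounded inverse, and $(\cL u,u)\in\Sigma_\omega$ for all $u\in\mathcal D(\cL)$. Thus $\cA_0$ consists of the positive definite self-adjoint operators, and $\cA_{\pi/2}$ of all invertible maximal accretive operators. Invertibility is removed in Subsection \ref{SS:kernel}.

For $s>0$, let $\Hs=\mathcal D(\cL^{s/2})$ with the norm $\|\cL^{s/2}u\|$, and let $\cH^{-s}_\cL$ be the completion of $\cH$ in the norm $\|\cL^{-s/2}u\|$. Then $\cL^s$ extends to an isometry $\Hs\to\cH^{-s}_\cL$, and $\cH^{-s}_\cL$ is in duality with $\cH^s_{\cL^*}$ through
$$
\langle\cL^su,w\rangle=(\cL^{s/2}u,\cL^{*s/2}w).
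$$

We fix any real $s>0$ and any integer $k>s$, and we put
$$
\beta=k-s,\qquad b=2\beta-1>-1,\qquad \sd=2^b\,\frac{\Gamma(\beta)\Gamma(k)}{\Gamma(s)},\qquad \sB=\Beta(s,\beta),
$$
where $\Beta$ is the Beta function. Let $L^{2;b}_\me$ be the space of even curves in $L^2(\R\to\cH;|y|^bdy)$. The form $\|\partial_yU\|^2_{L^{2;b}}$, with no condition at $y=0$, defines in it the self-adjoint operator $\Db_b=-\partial^2_{yy}-by^{-1}\partial_y$. The sum $\Lb_b=\Db_b+\cL$ belongs to $\cA_\omega$, see Section \ref{S:curves}, and we set
\begin{equation}\label{eq:energy}
\Hk=\mathcal D(\Lb_b^{k/2}),\qquad \|U\|_{\Hk}=\|\Lb_b^{k/2}U\|_{L^{2;b}}.
\end{equation}
The extension of $u\in\cH$ is the curve
$$
\Ps[u](y)=\psi_s(|y|\sqrt{\cL})u,\qquad \psi_s(y)=\frac{2^{1-s}}{\Gamma(s)}\,y^sK_s(y),
$$
where $K_s$ is the Macdonald function. Our constants are
\begin{equation}\label{eq:kappa}
\kappa_\pm=\intr p(\tau)\,(\cosh\pi\tau)^{\pm\gamma}\,d\tau,\qquad
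p(\tau)=\frac{1}{2\pi\sB}\,\Big|\Beta\Big(\frac s2-i\tau,\frac\beta2+i\tau\Big)\Big|^2 .
\end{equation}
The function $p$ is an even probability density, and $0<\kappa_-\le1\le\kappa_+<\infty$.

\begin{Theorem}\label{T:main}
Let $\omega\in[0,\frac\pi2]$, $\cL\in\cA_\omega$, $s>0$, and let $k>s$ be an integer. The trace $U\mapsto U(0)$ maps $\Hk$ onto $\Hs$, and every $u\in\Hs$ has the properties below.
\begin{enumerate}
\item[$i)$] $\displaystyle\|\Ps[u]\|^2_{\Hk}=2\sd\intr p(\tau)\|\cL^{i\tau}u\|^2_{\Hs}\,d\tau$, and
\begin{equation}\label{eq:ext}
2\sd\,\kappa_-\|u\|^2_{\Hs}\le\|\Ps[u]\|^2_{\Hk}\le2\sd\,\kappa_+\|u\|^2_{\Hs};
\end{equation}
\item[$ii)$] the minimal energy is attained by a unique curve, and
\begin{equation}\label{eq:min}
\frac{2\sd}{\kappa_+}\,\|u\|^2_{\Hs}\le\min_{U\in\Hk,\ U(0)=u}\|U\|^2_{\Hk}\le\frac{2\sd}{\kappa_-}\,\|u\|^2_{\Hs};
\end{equation}
\item[$iii)$] $\big(\Lb_b^{k/2}\Ps[u],\Lb_b^{*k/2}V\big)_{L^{2;b}}=2\sd\,\langle\cL^su,V(0)\rangle$ for all $V\in H^{k;b}_{\cL^*,\me}$;
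\item[$iv)$] $\Lb_b^k\Ps[u]=0$ on $\R_+$, and as $y\to0^+$
$$
\Ps[u](y)\to u\ \text{ in }\Hs,\qquad y^b\partial_y\Lb_b^{k-1}\Ps[u](y)\to-\sd\,\cL^su\ \text{ in }\cH^{-s}_\cL .
$$
\end{enumerate}
For every choice of $\omega,s,k$, all four constants in \eqref{eq:ext} and \eqref{eq:min} are optimal in the class $\cA_\omega$, and even among the matrices in this class.
\end{Theorem}

For $\omega=0$ we have $\kappa_\pm=1$. If moreover $s\notin\mathbb N$ and $k=\lceil s\rceil$, we recover \cite[Theorem 1.1]{MN}. For these $s$ and $k$, item $iv)$ is contained in \cite{BS} for all $\omega$. Once the problem is reduced to square functions, the existence of {\it some} constants in \eqref{eq:ext} and \eqref{eq:min} is an instance of McIntosh's quadratic estimates \cite{Mc}. The main point of Theorem \ref{T:main} is their exact value.

The second result shows that the constants of \cite{MN} cannot be kept for any single non-self-adjoint operator.

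\begin{Theorem}\label{T:rigid}
Let $\cL\in\cA_{\pi/2}$ and fix $s,k$ as above. The following are equivalent.
\begin{enumerate}
\item[$i)$] $\cL$ is self-adjoint;
\item[$ii)$] $\|\Ps[u]\|^2_{\Hk}\le2\sd\|u\|^2_{\Hs}$ for all $u\in\Hs$;
\item[$iii)$] $\|U\|^2_{\Hk}\ge2\sd\|U(0)\|^2_{\Hs}$ for all $U\in\Hk$;
\item[$iv)$] $\Ps[u]$ attains the minimum in \eqref{eq:min} for all $u\in\Hs$.
\end{enumerate}
\end{Theorem}

If $k=2m+1$ and $\cL$ is self-adjoint, the energy in \eqref{eq:energy} equals
\begin{equation}\label{eq:EQ}
E_Q(U)=\|\partial_y\Lb_b^mU\|^2_{L^{2;b}}+\|Q\,\Lb_b^mU\|^2_{L^{2;b}}
\end{equation}
with $Q=\cL^{1/2}$. In general \eqref{eq:EQ} gives two further energies. One can take $Q=\cL^{1/2}$, or, if $\omega<\frac\pi2$, one can take $\|Qu\|^2=\re\mathfrak a(u,u)$, where $\mathfrak a$ is the closed sectorial form of $\cL$. The two choices need not be equivalent \cite{Mc72}. In Theorem \ref{T:odd} we prove that both have the trace space $\Hs$, and we determine the optimal trace constants for all odd $k$. For the first choice they are explicit integrals. For the second they are the values of a scalar extremal problem, which we solve in closed form only for $k=1$. This is the setting of \cite{AEW}, and the result is as follows.

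\begin{Theorem}\label{T:form}
Let $\omega<\frac\pi2$, $\cL\in\cA_\omega$, $0<s<1$. Write $\varphi_\omega=\min\{\varphi,\omega\}$ and
$$
C_{s,\omega}=\exp\Big(\frac2\pi\int_0^{\pi s/2}\big(\varphi_\omega\tan\varphi+\log\cos\varphi_\omega\big)\,d\varphi\Big).
$$
Then, with $k=1$ and the minimum taken over even curves, for every $u\in\Hs$
$$
\frac{\cos^{2s}\omega}{C_{s,\omega}}\,\|u\|^2_{\Hs}\le\frac1{2\sd}\,\min_{U(0)=u}\intr|y|^{1-2s}\big(\|\partial_yU\|^2+\re\mathfrak a(U,U)\big)dy\le C_{s,\omega}\|u\|^2_{\Hs}.
$$
Both constants are optimal, even among matrices.
\end{Theorem}

Section \ref{S:powers} contains the core of the argument: a sharp estimate for imaginary powers, the matrices which saturate it, and the resulting square function bounds. Section \ref{S:Bessel} collects what we need about Bessel functions. Theorems \ref{T:main} and \ref{T:rigid} are proved in Section \ref{S:curves}. Section \ref{S:general} deals with the energies \eqref{eq:EQ}, with non-invertible operators and with examples.

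\bigskip
{\footnotesize
\noindent{\bf Notation and standard facts.}
Scalar products are linear in the first argument. We put
$$
\St=\{|\re z|<\tfrac12\},\qquad \St_+=\{0<\re z<\tfrac12\},\qquad L^2_*=L^2(\R_+\to\cH;dt/t).
$$
Further, $f^\#(z)=\overline{f(\bar z)}$, and $\ev f(\tau)=\frac12(f(\tau)+f(-\tau))$ is the even part of a function of $\tau\in\R$.

We use the holomorphic calculus and the complex powers of an injective maximal accretive operator $\cL$, see \cite[Chapters 2, 3, 5, 7]{Haase}. In particular, $\cL^\alpha$ is accretive for $0\le\alpha\le1$. If $f$ is bounded and holomorphic in a sector of half-angle larger than $\pi/2$, then $\|f(\cL)\|\le\sup_{\re z>0}|f(z)|$ and $f(\cL)^*=f^\#(\cL^*)$. Bounded pointwise convergence in such a sector implies strong convergence of the operators. Hence $\cL^{i\tau}$ is a strongly continuous group, $\|\cL^{i\tau}\|\le e^{\pi|\tau|/2}$ and $(\cL^{i\tau})^*=\cL^{*-i\tau}$. The class $\cA_\omega$ is closed under taking adjoints.

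A scalar identity containing an integral over a parameter is transferred to $\cL$ in the usual way: one multiplies it by a power of $z(1+z)^{-2}$ and applies Fubini's theorem in the Cauchy integral along $|\arg z|=3\pi/4$.\par}

\section{Imaginary powers and square functions}\label{S:powers}

In this section $\cL$ is maximal accretive with numerical range in $\Sigma_\omega$, and it only needs to be injective. The use of Schwarz's lemma in $\St$ to compare powers of accretive operators goes back to Kato \cite{K61}. Here the gain comes from applying it to even functions.

We denote by $\cK_\omega$ the set of holomorphic functions $h:\St\to\Sigma_\omega$ such that
$$
h(0)=1,\qquad h(-z)=h(z)=h^\#(z).
$$
Such a function has positive real part, by the minimum principle, and is positive on the imaginary axis. The basic example is $\cos^\gamma\pi z$.

\begin{Lemma}\label{L:Schwarz}
If $h\in\cK_\omega$ and $a+i\tau\in\St$, then
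$\displaystyle|h(a+i\tau)|^{\pm1}\le\Big(\frac{\cosh\pi\tau}{\cos\pi a}\Big)^\gamma$.
\end{Lemma}

\proof
If $\omega=0$ then $h\equiv1$. Otherwise $q=h^{1/\gamma}$ has positive real part. The odd map $\zeta=\tan(\pi z/2)$ sends $\St$ conformally onto the unit disc. As a function of $\zeta$, the quotient $(q-1)/(q+1)$ is an even self-map of the disc vanishing at the origin. By Schwarz's lemma its modulus is at most $|\zeta|^2$. Therefore
$$
|q|^{\pm1}\le\frac{1+|\zeta|^2}{1-|\zeta|^2}=\frac{\cosh\pi\tau}{\cos\pi a},
$$
as claimed.
\QED

\begin{Lemma}\label{L:powers}
Let $v\in\mathcal D(\cL)\cap\mathcal D(\cL^{-1})$ be a unit vector, and put
$$
F_v(z)=(\cL^zv,\cL^{-\bar z}v),\qquad h_v(z)=\tfrac12\big(F_v(z)+F_v(-z)\big).
$$
Then $h_v\in\cK_\omega$. It is continuous and $O(e^{\pi|\im z|})$ on $\overline\St$, and
\begin{equation}\label{eq:hv}
h_v(i\tau)=\ev\|\cL^{i\tau}v\|^2,\qquad
\re h_v(\tfrac12+i\tau)=\ev\re(\cL^{\frac12+i\tau}v,\cL^{-\frac12+i\tau}v).
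\end{equation}
Consequently, for all $v\in\cH$ and $\tau\in\R$,
\begin{equation}\label{eq:powers}
(\cosh\pi\tau)^{-\gamma}\|v\|^2\le\ev\|\cL^{i\tau}v\|^2\le(\cosh\pi\tau)^{\gamma}\|v\|^2 .
\end{equation}
\end{Lemma}

\proof
The function $F_v$ is holomorphic for $|\re z|<1$, is $O(e^{\pi|\im z|})$ on $\overline\St$, and satisfies $F_v(-\bar z)=\overline{F_v(z)}$. This gives \eqref{eq:hv} and the symmetries of $h_v$. For $0\le a\le\frac12$ we have
$$
F_v(a+i\tau)=(\cL^{2a}w,w),\qquad w=\cL^{-a+i\tau}v .
$$
Thus $\re F_v\ge0$ on $\overline\St$, and $F_v\in\Sigma_\omega$ on $\partial\St$. For $\eps>0$, the bounded harmonic function $\arg(F_v+\eps)$ lies in $[-\omega,\omega]$ on $\partial\St$, hence in $\St$. So $F_v$ and $h_v$ take values in the convex cone $\Sigma_\omega$. Finally, \eqref{eq:powers} follows from Lemma \ref{L:Schwarz} and density.
\QED

We now go in the opposite direction, from functions to operators. For $h\in\cK_\omega$ and $r\in[\frac12,1)$ we put
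\begin{equation}\label{eq:hr}
h^{(r)}(z)=\Big(\frac r{h(rz)}+(1-r)\cos^\gamma(\pi rz)\Big)^{-1}.
\end{equation}
Then $h^{(r)}\in\cK_\omega$, and $h^{(r)}\to h$ pointwise in $\St$ as $r\to1$.

\begin{Lemma}\label{L:model}
Let $\omega>0$, $h\in\cK_\omega$, $r\in[\frac12,1)$ and $\rho\in(0,1)$. There exist a finite-dimensional Hilbert space $X$, an operator $A\in\cA_\omega$ in $X$ with positive eigenvalues, and a unit vector $v\in X$ such that
\begin{equation}\label{eq:model}
\re(A^zf,A^{-\bar z}f)\ge\rho\,|(f,v)|^2\re h^{(r)}(z)\qquad\text{for all }f\in X,\ z\in\overline\St .
\end{equation}
In particular,
\begin{equation}\label{eq:model0}
\|A^{i\tau}v\|^2\ge\rho\,h^{(r)}(i\tau),\qquad \|A^{*i\tau}v\|^2\le\frac1{\rho\,h^{(r)}(i\tau)},
\end{equation}
and, if $\omega<\frac\pi2$,
\begin{equation}\label{eq:model1}
\big\|(\re A)^{-\frac12}A^{*\frac12+i\tau}v\big\|^2\le\frac1{\rho\,\re h^{(r)}(\frac12+i\tau)} .
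\end{equation}
\end{Lemma}

\proof
We write $h$ for $h^{(r)}$. This function is holomorphic with positive real part in a strip wider than $\St$. It decays exponentially in $\overline\St$, because there $\re\cos^\gamma(\pi rz)\ge ce^{\pi r\gamma|\im z|}$ with $c>0$.

Let $X\subset L^2(\R;h(i\sigma)d\sigma)$ be spanned by finitely many functions $e^{-i\xi\sigma}$, $\xi\in\R$, and define $A$ by $Ae^{-i\xi\sigma}=e^\xi e^{-i\xi\sigma}$. Then $A^zf=f(\cdot+iz)$. For $z\in\overline\St$, a shift of the contour gives
\begin{equation}\label{eq:shift}
(A^zf,A^{-\bar z}f)=\intr(ff^\#)(\sigma+iz)\,h(i\sigma)\,d\sigma=\intr|f(\sigma)|^2h(z+i\sigma)\,d\sigma .
\end{equation}
Taking $z=\frac12$ we see that $A\in\cA_\omega$.

By Harnack's inequality there is $\delta>0$ such that $\re h(z+i\sigma)\ge\rho^{1/3}\re h(z)$ for all $z\in\overline\St$ and $|\sigma|\le\delta$. In particular $h(i\sigma)\le\rho^{-1/3}$ for $|\sigma|\le\delta$. Let $\chi$ be a unit vector of $L^2(\R;h(i\sigma)d\sigma)$ supported in $[-\delta,\delta]$. The measure is finite, so the exponentials span a dense subspace. We can therefore choose $X$ so that the orthogonal projection $\chi'$ of $\chi$ on $X$ satisfies $\|\chi'\|^2\ge\rho^{1/3}$. With $v=\chi'/\|\chi'\|$ we get, for $f\in X$,
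$$
|(f,v)|^2\le\rho^{-1/3}|(f,\chi)|^2\le\rho^{-2/3}\int_{-\delta}^\delta|f|^2d\sigma .
$$
Together with \eqref{eq:shift} this proves \eqref{eq:model}.

For \eqref{eq:model0} take $z=i\tau$, first with $f=v$ and then with $f=A^{-i\tau}f'$, where $f'\in X$ is arbitrary. For \eqref{eq:model1} take $z=\frac12+i\tau$ and $f=A^{\frac12-i\tau}(\re A)^{-\frac12}f'$; notice that $\re A>0$ by \eqref{eq:shift}.
\QED

We can now prove the main result of this section. Put
$$
\phi(z)=z^{s/2}(1+z)^{-k/2},\qquad (R_\cL v)(t)=\sB^{-1/2}\phi(\cL/t)v,\quad t>0.
$$
The passage from such square functions to imaginary powers by the Mellin transform is classical, see for instance \cite[Section 2]{KW}.

\begin{Theorem}\label{T:square}
The operator $R_\cL:\cH\to L^2_*$ is bounded, and $S_\cL=R_\cL^*R_\cL$ satisfies
\begin{equation}\label{eq:S}
(S_\cL v,v)=\intr p(\tau)\|\cL^{i\tau}v\|^2d\tau,\qquad \kappa_-I\le S_\cL\le\kappa_+I .
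\end{equation}
Both constants are optimal among the matrices in $\cA_\omega$.
\end{Theorem}

\proof
Euler's integral and Mellin inversion give
\begin{equation}\label{eq:Mellin}
\phi(\cL/t)v=\frac1{2\pi}\intr\Beta\Big(\frac s2-i\tau,\frac\beta2+i\tau\Big)\,t^{-i\tau}\cL^{i\tau}v\,d\tau ,
\end{equation}
where the Beta factor is $O((1+|\tau|)^ke^{-\pi|\tau|})$ by Stirling's formula. In particular $\kappa_+<\infty$. Plancherel's theorem in the variable $\log t$ yields the identity in \eqref{eq:S}. For $\cL=I$ it shows that $\int p=1$. Since $p$ is even, the inequalities in \eqref{eq:S} follow from \eqref{eq:powers}.

Optimality is trivial if $\omega=0$. Otherwise we use Lemma \ref{L:model} with $h=\cos^\gamma\pi z$. By \eqref{eq:model0},
$$
(S_Av,v)\ge\rho\intr p(\tau)\,h^{(r)}(i\tau)\,d\tau,\qquad (S_{A^*}v,v)\le\frac1\rho\intr\frac{p(\tau)}{h^{(r)}(i\tau)}\,d\tau .
$$
As $r,\rho\to1$ the right-hand sides tend to $\kappa_+$ and $\kappa_-$, by Lemma \ref{L:Schwarz} and dominated convergence.
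\QED

\begin{Remark}
If $\cL$ is normal, then $I\le S_\cL\le\big(\int p(\tau)\cosh(2\omega\tau)d\tau\big)I$. For $0<\omega<\frac\pi2$ and $\tau\ne0$ we have $\cosh2\omega\tau<(\cosh\pi\tau)^\gamma$. Thus in this range neither $\kappa_+$ nor $\kappa_-$ is approached by normal operators.
\end{Remark}

\section{Bessel functions and the Hankel transform}\label{S:Bessel}

We put
$$
j(y)=\Gamma(\beta)\Big(\frac2y\Big)^{\beta-1}J_{\beta-1}(y),\qquad d\mu(t)=\frac{t^{\beta-1}dt}{4^\beta\Gamma(\beta)^2}=\frac{t^\beta}{2\sd\sB}\,\frac{dt}t .
$$
The function $j$ is even and $j(0)=1$. By the classical Hankel expansion of order $\beta-1>-1$, see \cite[Chapter IV]{Ti}, the formulae
\begin{equation}\label{eq:Hankel}
\widehat U(t)=\intr|y|^bj(\sqrt t\,y)\,U(y)\,dy,\qquad U(y)=\int_0^\infty j(\sqrt t\,y)\,\widehat U(t)\,d\mu(t)
\end{equation}
define a unitary map $L^{2;b}_\me\to L^2(\R_+\to\cH;d\mu)$ and its inverse. This map turns $\Db_b$ into multiplication by $t$.

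The asymptotics of $J_{\beta-1}$ give, locally uniformly in $y$,
\begin{equation}\label{eq:j}
|j(\sqrt t\,y)|\le C(1+t)^\delta,\qquad\delta=\max\{0,-b/4\}.
\end{equation}
Since $k\ge1$ we have $2\delta<s$, that is, $\int(1+t)^{2\delta-k}d\mu<\infty$. Hence, if $(1+t)^{k/2}\widehat U\in L^2(d\mu)$, the second integral in \eqref{eq:Hankel} converges absolutely, $U$ is continuous, and
\begin{equation}\label{eq:point}
\|U(y)\|\le C(y)\,\|(1+t)^{k/2}\widehat U\|_{L^2(d\mu)}\qquad\text{for all }y\in\R .
\end{equation}

Item $ii)$ of the next lemma is in \cite[Section 3]{MN} for $|b|<1$. We include the short computation for all $b>-1$.

\begin{Lemma}\label{L:Bessel}
Let $z\in\mathbb C\setminus(-\infty,0]$.
\begin{itemize}
\item[$i)$] For $y\ge0$, \ $\displaystyle\psi_s(y\sqrt z)=2\sd\int_0^\infty\frac{z^s}{(t+z)^k}\,j(\sqrt t\,y)\,d\mu(t)$;
\item[$ii)$] for $y>0$,
$$
(\Db_b+z)^k\psi_s(y\sqrt z)=0,\qquad y^b\partial_y(\Db_b+z)^{k-1}\psi_s(y\sqrt z)=-\sd\,z^s\psi_\beta(y\sqrt z).
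$$
\end{itemize}
\end{Lemma}

\proof
By analyticity and scaling it is enough to take $z=1$. The Hankel transform of $e^{-y^2/4r}$ is $(4r)^\beta\Gamma(\beta)e^{-rt}$. From
$$
\psi_s(|y|)=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}e^{-r-y^2/4r}\,dr
$$
we get $\widehat\psi_s(t)=2\sd(1+t)^{-k}$, which is $i)$.

The functions $\chi_\nu=y^\nu K_\nu(y)$, $\nu\in\R$, satisfy $\chi_\nu'=-y\chi_{\nu-1}$ and $\chi_\nu''+(1-2\nu)y^{-1}\chi_\nu'=\chi_\nu$. Therefore $(\Db_b+1)\chi_\nu=2(\nu+\beta-1)\chi_{\nu-1}$. It follows that
$$
(\Db_b+1)^{k-1}\chi_s=2^{k-1}\Gamma(k)\chi_{1-\beta},\qquad(\Db_b+1)\chi_{1-\beta}=0 .
$$
Since $K_{-\beta}=K_\beta$, we also have $y^b\chi'_{1-\beta}=-\chi_\beta$. This proves $ii)$.
\QED

\section{Spaces of curves; proof of Theorems \ref{T:main} and \ref{T:rigid}}\label{S:curves}

Let $\cL\in\cA_\omega$. For $t\ge0$ and $w\in\mathcal D(\cL)$ we have
$$
\|(t+\cL)w\|^2\ge t^2\|w\|^2+\|\cL w\|^2 .
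$$
So the Hankel transform turns $\Lb_b=\Db_b+\cL$, defined on the intersection of the two domains, into multiplication by $t+\cL$ on its maximal domain. In particular $\Lb_b\in\cA_\omega$, $\Lb_b^*=\Db_b+\cL^*$, and $\Lb_b^{-k/2}$ acts as multiplication by $(t+\cL)^{-k/2}$. Moreover $\|(t+\cL)^{-1}\|\le C(1+t)^{-1}$, whence $\|(t+\cL)^{-k/2}\|\le C(1+t)^{-k/2}$ by the moment inequality. By \eqref{eq:point}, the curves in $\Hk$ are continuous and point evaluations are bounded on $\Hk$.

We introduce the linear bijection
$$
\cW_\cL:\Hk\to L^2_*,\qquad(\cW_\cL U)(t)=\frac{t^{\beta/2}}{2\sd\sqrt{\sB}}\,(t+\cL)^{k/2}\widehat U(t),
$$
which satisfies
\begin{equation}\label{eq:W}
\|U\|^2_{\Hk}=2\sd\,\|\cW_\cL U\|^2_{L^2_*}.
\end{equation}
In these coordinates the extension is the square function of $\cL$, whereas the trace is governed by the square function of $\cL^*$.

\begin{Lemma}\label{L:dictionary}
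\begin{itemize}
\item[$i)$] If $U\in\Hk$, then $U(0)\in\Hs$ and $\cL^{s/2}U(0)=R_{\cL^*}^*\cW_\cL U$;
\item[$ii)$] if $u\in\Hs$, then $\Ps[u]\in\Hk$ and $\cW_\cL\Ps[u]=R_\cL\cL^{s/2}u$.
\end{itemize}
\end{Lemma}

\proof
By \eqref{eq:Hankel},
$$
U(0)=\sB^{-1/2}\int_0^\infty t^{\beta/2}(t+\cL)^{-k/2}(\cW_\cL U)(t)\,\frac{dt}t .
$$
Since $t^{\beta/2}z^{s/2}(t+z)^{-k/2}=\phi(z/t)$, we obtain $(U(0),\cL^{*s/2}w)=(\cW_\cL U,R_{\cL^*}w)_{L^2_*}$ for every $w\in\cH^s_{\cL^*}$. As $R_{\cL^*}$ is bounded and $\cL^{s/2}$ is the adjoint of $\cL^{*s/2}$, this proves $i)$.

On $|\arg z|=3\pi/4$, the integral of the modulus of the integrand in Lemma \ref{L:Bessel} $i)$ is $O((1+|z|)^\delta)$ by \eqref{eq:j}, and $\delta<1$. Hence for $u$ in the range of $\cL^k(1+\cL)^{-2k}$ we get
\begin{equation}\label{eq:Phat}
\Ps[u](y)=2\sd\int_0^\infty j(\sqrt t\,y)\,\cL^s(t+\cL)^{-k}u\,d\mu(t).
\end{equation}
The right-hand side is $(\cW_\cL^{-1}R_\cL\cL^{s/2}u)(y)$. For fixed $y$, both this expression and $\Ps[u](y)$ depend continuously on $u\in\Hs$. So $ii)$ follows by density.
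\QED

\paragraph{Proof of Theorem \ref{T:main}}
The assertion on the trace follows from Lemma \ref{L:dictionary}, because $\Ps[u](0)=u$. Put $v=\cL^{s/2}u$. By the same lemma and \eqref{eq:W},
\begin{equation}\label{eq:exact1}
\|\Ps[u]\|^2_{\Hk}=2\sd\,(S_\cL v,v),
\end{equation}
and Theorem \ref{T:square} gives $i)$.

With $F=\cW_\cL U$, the constraint $U(0)=u$ reads $R_{\cL^*}^*F=v$. The solution $F=R_{\cL^*}S_{\cL^*}^{-1}v$ of this equation is orthogonal to $\ker R_{\cL^*}^*$. It is therefore the unique solution of least norm, and
\begin{equation}\label{eq:exact2}
\min_{U(0)=u}\|U\|^2_{\Hk}=2\sd\,(S_{\cL^*}^{-1}v,v).
\end{equation}
Theorem \ref{T:square}, applied to $\cL^*$, gives $ii)$. The optimality of the four constants follows from \eqref{eq:exact1}, \eqref{eq:exact2} and the optimality in Theorem \ref{T:square}.

By Lemma \ref{L:dictionary} $ii)$, the left-hand side in $iii)$ equals $2\sd(R_\cL v,\cW_{\cL^*}V)_{L^2_*}$. By Lemma \ref{L:dictionary} $i)$ for $\cL^*$, this is $2\sd(v,\cL^{*s/2}V(0))$, as required.

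It remains to prove $iv)$. For any $n\ge0$ the function $z^n\psi_s(y\sqrt z)$ is bounded in $|\arg z|<3\pi/4$, locally uniformly for complex $y\ne0$ with $|\arg y|<\pi/8$. So $\Ps[u]$ is smooth on $\R_+$ with values in $\mathcal D(\cL^n)$, and we may differentiate inside the functional calculus. Lemma \ref{L:Bessel} $ii)$ gives the equation and the identity
$$
y^b\partial_y\Lb_b^{k-1}\Ps[u](y)=-\sd\,\cL^s\psi_\beta(y\sqrt\cL)u .
$$
The operators $\psi_s(y\sqrt\cL)$ and $\psi_\beta(y\sqrt\cL)$ commute with $\cL^{s/2}$ and tend strongly to $I$ as $y\to0^+$. Both limits follow.
\QED

\paragraph{Proof of Theorem \ref{T:rigid}}
By Theorem \ref{T:main} with $\omega=0$, item $i)$ implies the other three.

For the converse, we first notice that $\cL$ is self-adjoint as soon as all $\cL^{i\tau}$ are isometries. Indeed, in that case each function $F_v$ of Lemma \ref{L:powers} is constant. Thus $(\cL w,w)=F_v(\frac12)$ is real for $w=\cL^{-1/2}v$. The multiples of these vectors form a core, so $\cL$ is symmetric. Being invertible, it is self-adjoint.

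Assume $ii)$, that is, $S_\cL\le I$. Fix $v\in\cH$ and put $N(\tau)=\|\cL^{i\tau}v\|^2$. Applying \eqref{eq:S} to $\cL^{i\sigma}v$ we find
$$
\intr p(\tau)N(\sigma+\tau)\,d\tau\le N(\sigma)\qquad\text{for all }\sigma\in\R .
$$
Let $Z_n$ be the random walk with step density $p$. Then $N(Z_n)$ is a nonnegative supermartingale, so it converges almost surely. The density $p$ is positive and has mean zero. By the Chung--Fuchs theorem \cite[Section VI.10]{F}, the walk almost surely visits every open interval infinitely often. Since $N$ is continuous, it is constant, and $i)$ follows.

By \eqref{eq:exact2}, item $iii)$ means that $S_{\cL^*}\le I$. So the previous argument applies to $\cL^*$.

Finally, assume $iv)$. Then for each $v\in\cH$ there is $w\in\cH$ with $R_\cL v=R_{\cL^*}w$. The Beta factor in \eqref{eq:Mellin} never vanishes, hence $\cL^{i\tau}v=\cL^{*i\tau}w$ for all $\tau$. Thus $w=v$ and $\|\cL^{i\tau}v\|^2=(\cL^{i\tau}v,\cL^{*i\tau}v)=\|v\|^2$. This gives $i)$ again.
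\QED

\section{Other energies, generalizations and examples}\label{S:general}

\subsection{Energies of odd order}\label{SS:odd}

Let $k=2m+1$ and $\cL\in\cA_\omega$. Let $Q$ be a closed operator with bounded inverse and $\mathcal D(\cL)\subseteq\mathcal D(Q)$. We consider the curves $U\in\mathcal D(\Lb_b^m)$ for which the energy $E_Q(U)$ in \eqref{eq:EQ} is finite. They form a Hilbert space, on which $U\mapsto U(0)\in\cH$ is bounded by \eqref{eq:point}. We denote by $\cE_Q(u)$ the least energy of a curve with trace $u$, and put $\cE_Q(u)=\infty$ if there is no such curve.

If $\omega<\frac\pi2$, we let $\cM$ be the self-adjoint operator associated with $\re\mathfrak a$. By \cite[Theorem VI.3.2]{Kato},
\begin{equation}\label{eq:factor}
\cL=\cM^{\frac12}(I+i\tan\omega\,T)\cM^{\frac12},\qquad\cL^*=\cM^{\frac12}(I-i\tan\omega\,T)\cM^{\frac12}
\end{equation}
for a self-adjoint contraction $T$. In particular $\cM^{1/2}$ is onto, hence invertible.

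The statement requires some scalar notation. For a function $\xi=\xi(\zeta)$ on $\St_+$ we put $\ell[\xi]=\xi(c)$ with $c=\frac s2$ if $m=0$. If $m\ge1$, we fix $c\in(0,\frac12)\cap(\frac s2-m,\frac s2)$ and put
$$
\ell[\xi]=\frac1{2\pi i}\int_{\re\zeta=c}\Beta\Big(\frac s2-\zeta,\,m-\frac s2+\zeta\Big)\xi(\zeta)\,d\zeta .
$$
The kernel is $O((1+|\zeta|)^me^{-\pi|\im\zeta|})$. In both cases
\begin{equation}\label{eq:ell}
\ell[z^\zeta]=\phi_0(z):=z^{s/2}(1+z)^{-m}\qquad\text{for }|\arg z|<\pi .
\end{equation}

By a {\it weight} we mean an even, continuous, positive function $w$ on $\R$ such that $|\log w(\tau)|\le\pi|\tau|+C$. Given two weights $w_0,w_1$, let $g$ be the holomorphic function on $\St_+$ which is positive on $(0,\frac12)$ and satisfies
$$
\log|g(a+i\sigma)|^2=\sum_{n=0,1}\intr\frac{\sin2\pi a\ \log w_n(\tau)}{\cosh2\pi(\sigma-\tau)-(-1)^n\cos2\pi a}\,d\tau .
$$
This is the Poisson integral for $\St_+$. Hence $|g(\frac n2+i\tau)|^2=w_n(\tau)$ and $|g(\zeta)|^{\pm1}\le Ce^{\pi|\im\zeta|/2}$. We define $\Lambda(w_0,w_1)$ by
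\begin{equation}\label{eq:Lambda}
\frac1{\Lambda(w_0,w_1)}=\frac1\sB\int_0^\infty\Big|\ell\Big[\frac{t^{-\zeta}}{g(\zeta)}\Big]\Big|^2\frac{dt}{1+t}.
\end{equation}
The integral is finite because $0<2c<1$, and nonzero by the injectivity of the Fourier transform. Clearly $\Lambda(\rho w_0,\rho w_1)=\rho\Lambda(w_0,w_1)$. By dominated convergence, $\Lambda$ is continuous along pointwise convergent sequences of weights with a common constant $C$. If $k=1$, then simply $\Lambda=g(s/2)^2$.

We call $h\in\cK_\omega$ {\it regular} if it is continuous on $\overline\St$ and $|h(z)|^{\pm1}\le Ce^{\pi|\im z|}$ there. If $\omega<\frac\pi2$, a regular $h$ defines the weights
$$
w_0^h(\tau)=h(i\tau),\qquad w_1^h(\tau)=\re h(\tfrac12+i\tau).
$$

\begin{Theorem}\label{T:odd}
Let $k>s$ be odd and $\cL\in\cA_\omega$. Consider either of the following cases:
\begin{itemize}
\item[$i)$] $Q=\cL^{1/2}$, and $\lambda_\pm=\Lambda(w^{\pm1},w^{\pm1})$ with $w(\tau)=(\cosh\pi\tau)^\gamma$;
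\item[$ii)$] $\omega<\frac\pi2$, $Q=\cM^{1/2}$, and, with $h$ ranging over the regular functions in $\cK_\omega$,
$$
\lambda_+=\sup_h\Lambda(w_0^h,w_1^h),\qquad\lambda_-=\inf_h\Lambda\Big(\frac1{w_0^h},\frac{\cos^2\omega}{w_1^h}\Big).
$$
\end{itemize}
Then $0<\lambda_-\le\lambda_+<\infty$, the set of traces of curves of finite energy is $\Hs$, and
$$
2\sd\,\lambda_-\|u\|^2_{\Hs}\le\cE_Q(u)\le2\sd\,\lambda_+\|u\|^2_{\Hs}\qquad\text{for all }u\in\Hs .
$$
Both constants are optimal, even among the matrices in $\cA_\omega$.
\end{Theorem}

The proof rests on the next lemma. For $k=1$ it is a Hilbertian form of Hirschman's refinement \cite{Hi} of the three lines theorem.

\begin{Lemma}\label{L:scalar}
Let $Q$ be as at the beginning of this subsection, let $w_0,w_1$ be weights, $\Lambda=\Lambda(w_0,w_1)$, and let $v\in\cH$.
\begin{itemize}
\item[$i)$] If $v\in\mathcal D(\cL)$, $\ \ev\|\cL^{i\tau}v\|^2\le w_0$ and $\ev\|Q\cL^{-\frac12+i\tau}v\|^2\le w_1$, then
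$$\cE_Q(\cL^{-s/2}v)\le2\sd\Lambda .$$
\item[$ii)$] If $v\in\mathcal D(\cL^{*k})$, $\ \ev\|\cL^{*i\tau}v\|^2\le1/w_0$ and $\ev\|(Q^{-1})^*\cL^{*\frac12+i\tau}v\|^2\le1/w_1$, then
$$2\sd\Lambda\,|(U(0),\cL^{*s/2}v)|^2\le E_Q(U)\qquad\text{for all $U$ of finite energy.}$$
\end{itemize}
\end{Lemma}

\proof
Put $Y(t)=(2\sd\sqrt\sB)^{-1}t^{(\beta+1)/2}(t+\cL)^m\widehat U(t)$. Then
\begin{equation}\label{eq:Y}
\begin{aligned}
E_Q(U)&=2\sd\int_0^\infty\big(\|Y\|^2+t^{-1}\|QY\|^2\big)\frac{dt}t,\\
U(0)&=\sB^{-1/2}\int_0^\infty t^{\frac{\beta-1}2}(t+\cL)^{-m}Y\,\frac{dt}t .
\end{aligned}
\end{equation}
Let $\widetilde Y(\zeta)=\int_0^\infty t^{-\zeta}Y\,dt/t$. By the Paley--Wiener theorem, the curves of finite energy correspond exactly to those functions $\widetilde Y$ in the Hardy space $H^2(\St_+\to\cH)$ for which
$$
E_Q(U)=\frac{2\sd}{2\pi}\intr\big(\|\widetilde Y(i\tau)\|^2+\|Q\widetilde Y(\tfrac12+i\tau)\|^2\big)d\tau
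$$
is finite. By \eqref{eq:ell} we have $t^{\frac{\beta-1}2}(t+z)^{-m}=\ell[z^{\zeta-s/2}t^{-\zeta}]$. Since $\int t^{-c}\|Y\|dt/t<\infty$ and $c\le\frac s2$, Fubini's theorem gives
\begin{equation}\label{eq:traceY}
U(0)=\sB^{-1/2}\,\ell\big[\cL^{\zeta-s/2}\widetilde Y(\zeta)\big].
\end{equation}

We endow the scalar space $H^2(\St_+)$ with the norm $\|\eta\|^2=\frac1{2\pi}\int_{\partial\St_+}|\eta|^2|d\zeta|$. Its elements are $\eta(\zeta)=\int_0^\infty t^{-\zeta}x(t)\,dt/t$, with $\|\eta\|^2=\int_0^\infty(1+t^{-1})|x|^2dt/t$. So \eqref{eq:Lambda} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:dual}
\max_{\|\eta\|=1}\big|\ell[\eta/g]\big|^2=\frac{\sB}\Lambda .
\end{equation}
The maximum is attained for a real $x$, that is, at some $\eta_0=\eta_0^\#$.

To prove $i)$, take $\widetilde Y=e^{\eps\zeta^2}\eta_0\,g^{-1}\cL^{-\zeta}v$ with $\eps>0$. The Gaussian factor ensures that $\widetilde Y\in H^2$. The modulus of $e^{\eps\zeta^2}\eta_0/g$ is even in $\im\zeta$, so the assumptions give $E_Q(U)\le2\sd e^{\eps/2}$. By \eqref{eq:traceY} and \eqref{eq:dual}, $U(0)=\alpha_\eps\cL^{-s/2}v$ with $|\alpha_\eps|^2\to1/\Lambda$ as $\eps\to0$. This proves $i)$.

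To prove $ii)$, put $\xi(\zeta)=(\widetilde Y(\zeta),\cL^{*\bar\zeta}v)$. Then $(U(0),\cL^{*s/2}v)=\sB^{-1/2}\ell[\xi]$, and we may assume that this number is real. Hence $\ell[\xi]=\ell[\eta/g]$, where $\eta=\frac12g(\xi+\xi^\#)$. The Cauchy--Schwarz inequality and the assumptions give, almost everywhere,
$$
|\eta(i\tau)|^2\le\ev\|\widetilde Y(i\tau)\|^2,\qquad|\eta(\tfrac12+i\tau)|^2\le\ev\|Q\widetilde Y(\tfrac12+i\tau)\|^2 .
$$
Thus the function $e^{\eps\zeta^2}\eta\in H^2(\St_+)$ satisfies $2\sd\|e^{\eps\zeta^2}\eta\|^2\le e^{\eps/2}E_Q(U)$. We apply \eqref{eq:dual} to it and let $\eps\to0$.
\QED

\paragraph{Proof of Theorem \ref{T:odd}}
There are four steps.

\medskip\noindent{\bf Step 1: the constants are positive and finite.}
This is clear in case $i)$. In case $ii)$, let $g_h$ correspond to the weights $w_0^h,w_1^h$. The weights in the definition of $\lambda_-$ then correspond to $(\cos\omega)^{2\zeta}/g_h$. The harmonic function $\log|h|$ grows at most linearly, so it is the Poisson integral of its values on $\partial\St_+$. Hence
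$$
\cos\omega\,|h|\le|g_h|^2\le|h|\qquad\text{in }\St_+ .
$$
By Lemma \ref{L:Schwarz} the functions $g_h$ form a normal family, and $|g_h(c+i\tau)|^{\pm1}\le Ce^{\pi|\tau|/2}$ uniformly in $h$. So every sequence of $h$'s has a subsequence along which the two integrals \eqref{eq:Lambda} converge to integrals of the same form. These limits are finite and nonzero.

\medskip\noindent{\bf Step 2: the inequalities.}
Let $v$ be a unit vector. In case $i)$, estimate \eqref{eq:powers} shows that the assumptions of Lemma \ref{L:scalar} $i)$ hold for $v\in\mathcal D(\cL)$ with $w_0=w_1=w$. Those of Lemma \ref{L:scalar} $ii)$ hold for $v\in\mathcal D(\cL^{*k})$ with $w_0=w_1=w^{-1}$.

In case $ii)$, let $v\in\mathcal D(\cL)$ and $\eps>0$. The function $h=(h_v+\eps)/(1+\eps)$ is regular. By \eqref{eq:hv}, Lemma \ref{L:scalar} $i)$ applies with the weights $(1+\eps)w_0^h$ and $(1+\eps)w_1^h$. Next, let $v\in\mathcal D(\cL^{*k})$ and build $h$ in the same way from $\cL^*$. By \eqref{eq:factor},
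$$
\cos^2\omega\,\|\cM^{-1/2}\cL^*f\|^2\le\|\cM^{1/2}f\|^2=\re(\cL^*f,f)\qquad\text{for }f\in\mathcal D(\cL^*).
$$
We use this with $f=\cL^{*-\frac12+i\tau}v$. It shows that Lemma \ref{L:scalar} $ii)$ applies with the weights $(1+\eps)^{-1}/w_0^h$ and $(1+\eps)^{-1}\cos^2\omega/w_1^h$. Then we let $\eps\to0$.

In both cases we have obtained the upper bound for $u$ in a dense subspace of $\Hs$. It extends to all of $\Hs$ by weak compactness in the space of curves of finite energy. We have also obtained
$$
2\sd\lambda_-|(U(0),\cL^{*s/2}v)|^2\le E_Q(U)\|v\|^2
$$
for all $v$ in a core of $\cL^{*s/2}$. Hence $U(0)\in\Hs$, and the lower bound holds.

\medskip\noindent{\bf Step 3: optimality, except for $\lambda_-$ in case $ii)$.}
If $\omega=0$ then $\lambda_-=\lambda_+$, so let $\omega>0$. In case $i)$ take $h=\cos^\gamma\pi z$, take $A,v$ from Lemma \ref{L:model}, and put $w_r(\tau)=\rho h^{(r)}(i\tau)$. By the second inequality in \eqref{eq:model0}, we can use Lemma \ref{L:scalar} $ii)$ for $\cL=A$ and Lemma \ref{L:scalar} $i)$ for $\cL=A^*$. They give, respectively,
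$$
\cE_Q(A^{-s/2}v)\ge2\sd\,\Lambda(w_r,w_r),\qquad\cE_Q(A^{*-s/2}v)\le2\sd\,\Lambda(w_r^{-1},w_r^{-1}).
$$
As $r,\rho\to1$ the right-hand sides tend to $2\sd\lambda_\pm$, by Lemma \ref{L:Schwarz} and the continuity of $\Lambda$.

In case $ii)$ take any regular $h$. Since $\omega<\frac\pi2$, formula \eqref{eq:hr} shows that the functions $h^{(r)}$ are regular with a common constant. They converge to $h$ pointwise on $\overline\St$. Let $w_0,w_1$ be the weights of $h^{(r)}$, and take $A,v$ from Lemma \ref{L:model}. For $\cL=A$, estimates \eqref{eq:model0}, \eqref{eq:model1} and Lemma \ref{L:scalar} $ii)$ give
$$
\cE_Q(A^{-s/2}v)\ge2\sd\rho\,\Lambda(w_0,w_1).
$$
Letting $r,\rho\to1$ and taking the supremum over $h$, we see that $\lambda_+$ is optimal.

\medskip\noindent{\bf Step 4: optimality of $\lambda_-$ in case $ii)$.}
We keep the last $A,v,w_0,w_1$ and put
$$
\cL_0=A^*,\qquad Q_0=\cos\omega\,(\re A)^{-1/2}A^*,\qquad\cM_0=Q_0^*Q_0 .
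$$
For matrices $\cL,Q$, let $\nu(\cL,Q)$ be the best constant in $2\sd\|U(0)\|^2_{\Hs}\le\nu E_Q(U)$. By \eqref{eq:Y} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:nu}
\nu(\cL,Q)=\max_{\|f\|=1}\frac1\sB\int_0^\infty\big\|(I+t^{-1}Q^*Q)^{-1/2}\phi_0(\cL^*/t)f\big\|^2\frac{dt}t .
\end{equation}
Estimates \eqref{eq:model0}, \eqref{eq:model1} and Lemma \ref{L:scalar} $i)$ give
\begin{equation}\label{eq:nu0}
\frac1{\nu(\cL_0,Q_0)}\le\frac1\rho\,\Lambda\Big(\frac1{w_0},\frac{\cos^2\omega}{w_1}\Big).
\end{equation}

In general $\cM_0$ is not the real part of $\cL_0$. We correct this by a Halmos dilation. A direct computation gives $\re\cL_0^{-1}=\cos^2\omega\,\cM_0^{-1}$. As $\cL_0^{-1}\in\cA_\omega$, there is a self-adjoint contraction $T_0$ such that
$$
\cL_0^{-1}=\cos^2\omega\,\cM_0^{-1/2}(I-i\tan\omega\,T_0)\cM_0^{-1/2}.
$$
In $X\oplus X$ we define, for $n\ge1$,
$$
T=\begin{pmatrix}T_0&\sqrt{I-T_0^2}\\ \sqrt{I-T_0^2}&-T_0\end{pmatrix},\qquad\cM_n=\cM_0\oplus nI,
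$$
and $\cL_n=\cM_n^{1/2}(I+i\tan\omega\,T)\cM_n^{1/2}$. Then $\cL_n\in\cA_\omega$ and $\re\cL_n=\cM_n$. Since $T^2=I$,
$$
\cL_n^{-1}=\cos^2\omega\,\cM_n^{-1/2}(I-i\tan\omega\,T)\cM_n^{-1/2}\ \longrightarrow\ \cL_0^{-1}\oplus0 .
$$

Let $f$ attain the maximum in \eqref{eq:nu} for $(\cL_0,Q_0)$. Fix a contour in the open right half-plane surrounding the spectrum of $A^{-1}$, and let $f_n$ be the image of $f\oplus0$ under the corresponding Riesz projection of $\cL_n^{*-1}$, for $n$ large. The Cauchy integral formula shows that $f_n\to f\oplus0$ and that $\phi_0(\cL_n^*/t)f_n\to\phi_0(\cL_0^*/t)f\oplus0$ for every $t>0$. By \eqref{eq:nu} and Fatou's lemma,
$$
\liminf_{n\to\infty}\nu(\cL_n,\cM_n^{1/2})\ge\nu(\cL_0,Q_0).
$$
We combine this with \eqref{eq:nu0}, let $r,\rho\to1$, and take the infimum over $h$.
\QED

\paragraph{Proof of Theorem \ref{T:form}}
We evaluate the constants of Theorem \ref{T:odd} $ii)$ for $k=1$. In the notation of Step 1, $\lambda_+=\sup_hg_h(s/2)^2$ and $\lambda_-=\cos^{2s}\omega/\lambda_+$.

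Let $h$ be regular and let $\theta(\tau)=\arg h(\frac12+i\tau)$. This is an odd function with values in $[-\omega,\omega]$. Comparing the Poisson integrals of $\log|g_h|^2$ and $\log|h|$ we get
$$
\log g_h(s/2)^2=\log h(s/2)+\intr P\log\cos\theta\,d\tau,\qquad P(\tau)=\frac{\sin\pi s}{\cosh2\pi\tau+\cos\pi s}.
$$
Moreover,
\begin{equation}\label{eq:Schwarz}
\log h(z)=i\intr\big(\tan\pi(z-i\tau)+\tan i\pi\tau\big)\theta(\tau)\,d\tau .
\end{equation}
Indeed, both sides vanish at $z=0$, and the imaginary part of the right-hand side is the Poisson integral of $\arg h$ in $\St_+$. Taking real parts at $z=s/2$ gives
$$
\log h(s/2)=\intr\tan\frac{\pi s}2\,\tanh\pi\tau\ P(\tau)\,\theta(\tau)\,d\tau .
$$
We substitute $\tan\varphi=\tan\frac{\pi s}2\tanh\pi\tau$, so that $d\varphi=\pi P\,d\tau$, and we find
$$
\log g_h(s/2)^2=\frac2\pi\int_0^{\pi s/2}(\theta\tan\varphi+\log\cos\theta)\,d\varphi .
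$$
The integrand is concave in $\theta$, and its maximum on $[-\omega,\omega]$ is at $\theta=\varphi_\omega$. Hence $\lambda_+\le C_{s,\omega}$.

Conversely, extend $\theta=\varphi_\omega$ to an odd function of $\tau$ and define $h\in\cK_\omega$ by \eqref{eq:Schwarz}. This $\theta$ is Lipschitz and tends exponentially to $\pm\vartheta$ as $\tau\to\pm\infty$, where $\vartheta=\min\{\omega,\frac{\pi s}2\}<\frac\pi2$. So $\log(h(z)\cos2\vartheta z)$ is given by \eqref{eq:Schwarz} with a Lipschitz, exponentially decaying density. It is therefore bounded and continuous on $\overline\St$. Thus $h$ is regular, and $\lambda_+=C_{s,\omega}$.
\QED

\begin{Remark}
By the self-adjoint case of Theorem \ref{T:main}, the middle term in Theorem \ref{T:form} equals $\|\cM^{s/2}u\|^2$. So Theorem \ref{T:form} also gives the optimal constants in Kato's equivalence \cite{K61} of $\|\cM^\alpha u\|$ and $\|\cL^\alpha u\|$ for $0<\alpha<\frac12$. As $s\to1$, the constant $C_{s,\omega}$ is of order $(1-s)^{-2\omega/\pi}$. This quantifies the failure of the equivalence at $\alpha=\frac12$, found in \cite{Mc72}.
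\end{Remark}

\subsection{Non-invertible operators}\label{SS:kernel}

Let $\cL$ be any maximal accretive operator with numerical range in $\Sigma_\omega$. Its kernel coincides with that of $\cL^*$ and reduces $\cL$. On the kernel $\cL^s$ vanishes and the extension is constant. So we assume that $\cL$ is injective, and we define $\Hs$ and $\Hk$ as the completions of $\mathcal D(\cL^{s/2})$ and $\mathcal D(\Lb_b^{k/2})$ in the same norms as before.

The results of Section \ref{S:powers} apply. The operator $\Lb_b$ is injective and maximal accretive, so $\Lb_b^{k/2}$ has dense range and $\cW_\cL$ extends to a bijection onto $L^2_*$. Since $\mathcal D(\Lb_b^{k/2})=\mathcal D((\Lb_b+1)^{k/2})$, the curves in this domain are continuous, and the proof of Lemma \ref{L:dictionary} $i)$ applies to them. If $u$ is in the range of $\cL^k(1+\cL)^{-2k}$, then \eqref{eq:Phat} holds and
$$
\|(1+t+\cL)^{k/2}\cL^s(t+\cL)^{-k}u\|\le C(1+t)^{-k/2}.
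$$
Hence $\Ps[u]\in\mathcal D(\Lb_b^{k/2})$, and Lemma \ref{L:dictionary} $ii)$ holds for this dense set of vectors.

The trace and $\Ps$ therefore extend by continuity to the completions, and both formulae of Lemma \ref{L:dictionary} persist. Items $i)$--$iii)$ of Theorem \ref{T:main} follow with the same constants. Item $iv)$ holds for $u\in\mathcal D(\cL^{s/2})$, with the same proof.

\subsection{Examples}

Let $\Omega\subset\R^n$ be a bounded open set. Let $\mathbf A(x)$ be a bounded, measurable, uniformly elliptic complex matrix with $\mathbf A(x)\xi\cdot\bar\xi\in\Sigma_\omega$ for all $\xi\in\mathbb C^n$. Then $\cL=-\mathrm{div}(\mathbf A\nabla)$ with Dirichlet conditions belongs to $\cA_\omega$ in $L^2(\Omega)$. Theorem \ref{T:form} concerns the Dirichlet integral
$$
\iint_{\Omega\times\R}|y|^{1-2s}\big(|\partial_yU|^2+\re\mathbf A\nabla_xU\cdot\overline{\nabla_xU}\big)\,dxdy .
$$
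For even $k$, the energy in Theorem \ref{T:main} is a local integral as well. For instance, if $k=2$ and $s=1$, then $b=1$, $\sd=2$, $p(\tau)=\frac\pi2\cosh^{-2}\pi\tau$ and $\kappa_\pm=\frac12\Beta(\frac12,1\mp\frac\omega\pi)$. Thus every $U\in H^{2;1}_{\cL,\me}$ satisfies
$$
\int_\Omega|\cL^{1/2}U(\cdot,0)|^2dx\le\frac{\Beta(\frac12,1-\frac\omega\pi)}8\iint_{\Omega\times\R}|y|\,\Big|\partial^2_{yy}U+\frac{\partial_yU}y+\mathrm{div}(\mathbf A\nabla_xU)\Big|^2dxdy .
$$
Here optimality is meant in the whole class $\cA_\omega$, and is not claimed for each $\mathbf A$.

The endpoint $\omega=\frac\pi2$ covers every $\cL$ such that $-\cL$ generates a contraction semigroup, for instance transport and parabolic operators. For $k=2$ and $0<s<2$ we have
$$
p(\tau)=\frac{\pi}{2\sB}\,\frac1{\sin^2\frac{\pi s}2+\sinh^2\pi\tau}.
$$
The substitution $x=\sinh\pi\tau$ in \eqref{eq:kappa} then gives
$$
\kappa_+=\frac{\cos\frac{\pi s}2}{1-s},\qquad\kappa_-=\frac{\kappa_+}{1+\sin\frac{\pi s}2},
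$$
with the values $\frac\pi2$ and $\frac\pi4$ at $s=1$.

\end{document}
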